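\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\Li}{Li}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Linear extensions of the Boolean lattice\\ and of regular graded posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the number $L(B_n)$ of linear extensions of the Boolean lattice satisfies
\[
 L(B_n)=\exp\left[\left(\frac{\pi^2}{3}+O\Bigl(\frac{\log n}{n}\Bigr)\right)\frac{2^n}{n}\right]
 \prod_{k=0}^n\binom nk! .
\]
Here the product counts the extensions that list the subsets of an $n$-set in order of
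size. Brightwell and Tetali showed in 2003 that the remaining factor is at most
$\exp(O(2^n\log n/n))$. Our result removes their logarithm and determines the constant.
It follows from a two-sided estimate valid for every regular graded poset.
\end{abstract}

\section{Introduction}\label{intro}

A linear extension of a finite poset $P$ is a listing of its elements in which $p$
precedes $q$ whenever $p<q$. Let $L(P)$ be the number of such listings. The Boolean
lattice $B_n$ consists of the subsets of an $n$-set, ordered by inclusion. One way to
extend it is to list the subsets by size and break ties arbitrarily. How many extensions
are gained by allowing sets of different sizes to interleave?

The problem of estimating $L(B_n)$ goes back to Stanley; see \cite{BT}. Sha and Kleitman
\cite{ShaK} proved the upper bound in
\[
 \prod_{k=0}^n\binom nk!\ \leq\ L(B_n)\ \leq\ \prod_{k=0}^n\binom nk^{\binom nk}.
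\]
The two sides differ by a factor $\exp((1+o(1))2^n)$. Brightwell and Tetali \cite{BT}
adapted the entropy method of Kahn \cite{Kahn01,Kahn02} to show that the left side is
closer to the truth. Their theorem is equivalent to
\begin{equation}\label{BTbound}
 \log L(B_n)=\sum_{k=0}^n\log\binom nk!+O\Bigl(\frac{2^n\log n}{n}\Bigr).
\end{equation}
We know of no later improvement on \eqref{BTbound}.

Brightwell and Tetali also proved that disjoint unions of copies of $K_{d,d}$ have the
most linear extensions among $d$-regular bipartite orders. For these orders, the gain
from interleaving the two levels really is of order $(\log d)/d$ per element. Consecutive
levels of $B_n$, however, span no $4$-cycle. This leaves the following problem.

\begin{problem}\label{prob}
Is the factor $\log n$ in \eqref{BTbound} necessary? What is the asymptotic value of
$\log L(B_n)-\sum_k\log\binom nk!$\,?
\end{problem}

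We answer both questions.

\begin{theorem}\label{mainthm}
As $n\to\infty$,
\[
 \log L(B_n)=\sum_{k=0}^n\log\binom nk!+\frac{\pi^2}{3}\cdot\frac{2^n}{n}
 +O\Bigl(\frac{2^n\log n}{n^2}\Bigr).
\]
Equivalently,
\[
 \frac{\log L(B_n)}{2^n}=n\log2-\frac12\log\frac{\pi n}{2}-\frac32+\frac{\pi^2}{3n}
 +O\Bigl(\frac{\log n}{n^2}\Bigr).
\]
\end{theorem}

The proof uses only the degrees and codegrees of the cover graph. Suppose that $P$ is
partitioned into nonempty levels $P_0,\dots,P_h$, where $h\geq1$, and that every cover
relation goes from some $P_k$ up to $P_{k+1}$. We call $P$ a \emph{regular graded poset}
if, for each $0\leq k<h$, there are positive integers $u_k,d_k$ such that every element of
$P_k$ has $u_k$ upper covers and every element of $P_{k+1}$ has $d_k$ lower covers. It has
\emph{codegree at most $t$}, where $t$ is a positive integer, if any two distinct elements
have at most $t$ common upper covers and at most $t$ common lower covers. For a lattice we
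may always take $t=1$. Put $N_k=|P_k|$, $N=|P|$ and
\[
 \gamma_k=\frac{N_k}{d_k}=\frac{N_{k+1}}{u_k},\qquad
 \lambda_k=\frac{\gamma_k}{\min(u_k,d_k)},\qquad
 \exc(P)=\log\frac{L(P)}{N!}-\sum_{k=0}^hN_k\log\frac{N_k}{N}.
\]
By Stirling's formula, the \emph{excess} $\exc(P)$ differs from
$\log L(P)-\sum_k\log N_k!$ by $O(h\log N)$.

\begin{theorem}\label{general}
Every regular graded poset $P$ of codegree at most $t$ satisfies
\[
 -19\sum_{k=0}^{h-1}\lambda_k\ \leq\ \exc(P)-\frac{\pi^2}{6}\sum_{k=0}^{h-1}\gamma_k\
 \leq\ 6t\sum_{k=0}^{h-1}\lambda_k\log\frac{eN}{\lambda_k}.
\]
\end{theorem}

The lower bound does not involve $t$. Taking $h=1$ and $u_0=d_0=d$ gives the following
statement.

\begin{cor}\label{bip}
Let $P$ be a $d$-regular bipartite order with $m$ elements in each level and codegree at
most $t$. Then
\[
 \frac{\pi^2}{6d}-\frac{19}{d^2}\ \leq\ \frac1m\log\frac{4^mL(P)}{(2m)!}\ \leq\
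 \frac{\pi^2}{6d}+\frac{6t\log(2ed^2)}{d^2}.
\]
\end{cor}

The maximum of the middle expression, found in \cite{BT}, is
$d^{-1}\log(4^d/\binom{2d}{d})\sim(\log d)/(2d)$. Since $d$-regular bipartite graphs
without $4$-cycles exist for every $d$, Corollary~\ref{bip} shows that its infimum is
asymptotic to $\pi^2/(6d)$. This value is approached whenever the codegree is
$o(d/\log d)$. In a similar direction, Hadas and Peled \cite{HP} used sparse exposure to
improve Kahn's bound for the hard-core model on bipartite graphs with good local
expansion. Our argument does not use entropy estimates of that kind.

Our upper bound argument resembles the proof by Chang, Fang, Gao and Yang \cite{CFGY} of the
Balogh--Bollob\'as--Narayanan conjecture on independent sets in regular hypergraphs. They
first remove the vertices whose choices can be counted once the others are known. The
remaining hypergraph is no longer regular, so they give each vertex a weight determined by
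its residual degree. They prove a bound in terms of the total weight that holds for all
induced subhypergraphs, and they control how much weight is lost when vertices are
deleted. Our argument has a similar shape, with different weights and a different proof of the
hereditary bound. Weights depending on degrees were used earlier in Shearer's induction
for triangle-free graphs \cite{Shearer}, and our pairing of the two ends of an edge
follows that argument.

In our setting, we first integrate out the odd levels, as in \cite{Kahn02,BT}. We then
replace each odd element by two exponential random variables and integrate out the even
levels too. The resulting upper bound has one factor for each pair of consecutive levels.
That factor is an exponential moment of the total lifetime of the edges of a hypergraph
whose vertices are deleted at random times. We bound it by giving a vertex that retains a
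fraction $r$ of its edges a weight roughly proportional to the dilogarithm $\Li_2(r)$. The
constant $\pi^2/6=\Li_2(1)$ comes from the initial weight. The matching lower bound is a
mean-field estimate with an explicit product measure.

Section~\ref{proof} deduces Theorems~\ref{general} and~\ref{mainthm} from
Propositions~\ref{degree} and~\ref{tail}. These two propositions, and the binomial sums
needed for $B_n$, are established in Section~\ref{est}.

\section{Preliminary}\label{prelim}

Logarithms are to base $e$, and $y_+=\max(y,0)$. For $0\leq\kappa\leq1$ let
$\Li_2(\kappa)=\sum_{j\geq1}\kappa^j/j^2$. Hypergraphs may have repeated edges, which are
counted with multiplicity. For a set $U$ of vertices, $e(U)$ is the number of edges
contained in $U$, and $\deg_U(v)$ is the number of these edges that contain $v$.

From now on $P$ is a regular graded poset of codegree at most $t$. We write $p\lessdot q$
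if $q$ covers $p$. An element is \emph{even} or \emph{odd} according to the index of its
level, and $P_{\rm ev}$ is the set of even elements. Put $w_k=N_k/N$, and $w(p)=w_k$ for
$p\in P_k$. Then
\begin{equation}\label{levelsum}
 \sum_{p\in P_k}\frac1{w(p)}=N\qquad(0\leq k\leq h).
\end{equation}

For $0\leq k<h$, one of the levels $P_k,P_{k+1}$ is odd and the other is even. Let $H_k$
be the hypergraph on the odd one that has an edge for each element $p$ of the even one,
consisting of the vertices comparable with $p$. This hypergraph is $a_k$-uniform and
$b_k$-regular, where $(a_k,b_k)=(u_k,d_k)$ for even $k$ and $(a_k,b_k)=(d_k,u_k)$ for odd
$k$. Any two of its vertices lie in at most $t$ edges. Its order $m_k$ and its number of
edges satisfy
\begin{equation}\label{params}
 m_k=\gamma_ka_k,\qquad |E(H_k)|=\gamma_kb_k,\qquad
 \lambda_k=\frac{\gamma_k}{\min(a_k,b_k)}\leq N.
\end{equation}

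We shall work with the order polytope of Stanley \cite{Stanley}.

\begin{theorem}\label{stanley}
The set of $x\in[0,1]^P$ with $x_p\leq x_q$ whenever $p\lessdot q$ has volume
$\Pi(P):=L(P)/N!$.
\end{theorem}

Fix the even coordinates. For odd $v$, put $\alpha_v=\max\{x_p:p\lessdot v\}$ and
$\beta_v=\min\{x_p:v\lessdot p\}$, with $\beta_v=1$ if $v\in P_h$. Every cover relation
joins an even element to an odd one, so the only condition on $x_v$ is
$\alpha_v\leq x_v\leq\beta_v$. Hence
\begin{equation}\label{volume}
 \Pi(P)=\int_{[0,1]^{P_{\rm ev}}}\ \prod_{v\text{ odd}}(\beta_v-\alpha_v)_+\dd x .
\end{equation}

Let $H$ be an $a$-uniform $b$-regular hypergraph on a set $V$ of $m$ vertices. Give the
vertices independent exponential lifetimes $\tau_v$ of mean one. For $T>0$, define
\[
 Y(H,T)=\E\exp\Bigl(\frac ab\sum_{S\in E(H)}\min\bigl\{T,\ \min_{v\in S}\tau_v\bigr\}\Bigr).
\]
A standard supermartingale argument bounds $Y(H,T)$, provided that we have an inequality
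valid for every induced subhypergraph.

\begin{lemma}\label{moment}
Let $\varepsilon>0$, and let $\Phi$ be a nonnegative function on the subsets of $V$ such
that
\begin{equation}\label{hered}
 \sum_{v\in U}\Bigl(e^{\Phi(U-v)-\Phi(U)}-1+\frac{\deg_U(v)}{b}\Bigr)\leq\varepsilon|U|
 \qquad\text{for all }U\subseteq V.
\end{equation}
Then $\log Y(H,T)\leq\Phi(V)+\varepsilon mT$.
\end{lemma}

\begin{proof}
Let $U_s=\{v:\tau_v>s\}$, and put $\rho(U)=\frac ab e(U)=\sum_{v\in U}\deg_U(v)/b$. An
edge $S$ lies in $U_s$ exactly when $s<\min_{v\in S}\tau_v$. Therefore
$Y(H,T)=\E\exp\int_0^T\rho(U_s)\dd s$. Define
\[
 Z_s=\exp\Bigl(\Phi(U_s)+\int_0^s\rho(U_y)\dd y\Bigr).
\]
The process $U_s$ is a finite Markov chain in which each remaining vertex is deleted at
rate one, and $Z_s$ is bounded for $0\leq s\leq T$. Conditioning on the history up to time
$s$ gives
\[
 \frac{\mathrm d}{\mathrm ds}\E Z_s
 =\E\Bigl[Z_s\Bigl(\rho(U_s)+\sum_{v\in U_s}\bigl(e^{\Phi(U_s-v)-\Phi(U_s)}-1\bigr)\Bigr)\Bigr]
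 \leq\varepsilon m\,\E Z_s .
\]
Thus $\E Z_T\leq e^{\Phi(V)+\varepsilon mT}$. Since $\Phi\geq0$, we have
$Y(H,T)\leq\E Z_T$.
\end{proof}

\section{Proof of Theorem~\ref*{mainthm}}\label{proof}

We apply Lemma~\ref{moment} to a potential of the form used in \cite{CFGY}. Given weights
$0=\phi_0\leq\phi_1\leq\dots\leq\phi_b$, let
\[
 \Phi(U)=\sum_{v\in U}\phi_{\deg_U(v)}.
\]
The first proposition supplies the weights for the upper bound.

\begin{prop}\label{degree}
Let $H$ be $a$-uniform and $b$-regular, with $a\geq2$, and suppose that any two vertices
lie in at most $t$ edges. For every $0<\varepsilon<1$ there are weights as above such that
the following hold.
\begin{enumerate}
\item The potential $\Phi$ satisfies \eqref{hered}.
\item $\displaystyle\phi_b\leq\frac1{a-1}\Bigl(\frac{\pi^2}{6}+\frac tb\log\frac1\varepsilon\Bigr)$.
\end{enumerate}
\end{prop}

For the lower bound, we let each even level reach into the intervals of the adjacent odd
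levels. The second proposition describes how far it reaches.

\begin{prop}\label{tail}
For all positive integers $a,b$ there is a bounded, piecewise continuous function
$f:[0,1]\to[0,\infty)$, vanishing on $[0,\frac12]$, with the following properties. Put
$A(s)=\int_0^sf$, let $M$ be the maximum of $b$ independent uniform variables on $[0,1]$,
and set $\Delta=\frac ba(M+A(M)-1)$.
\begin{enumerate}
\item $\displaystyle b\int_0^1\log(1+f(s))\dd s\geq\frac{\pi^2}{6}-\frac8a-\frac3b$.
\item $\Delta\leq\frac14$, $\ \E\Delta\leq0$ and $\ \E\Delta^2\leq4/a^2$.
\end{enumerate}
\end{prop}

Both propositions are proved in Section~\ref{est}. The next lemma separates the pairs of
consecutive levels from one another.

\begin{lemma}\label{split}
We have $\displaystyle\exc(P)\leq\sum_{k=0}^{h-1}\log Y(H_k,N/m_k)$.
\end{lemma}

\begin{proof}
We use twice the inequality
\begin{equation}\label{tangent}
 y_+\leq w\,e^{y/w-1}\qquad(y\in\mathbb R,\ w>0).
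\end{equation}
For each odd $v$, let $\xi_v$ and $\eta_v$ be exponential variables of mean $w(v)$, with
all these variables independent. Since $\alpha_v\geq0$ and $\beta_v\leq1$, inequality
\eqref{tangent} gives
\[
 (\beta_v-\alpha_v)_+\leq w(v)\,e^{-1+1/w(v)}\,\Pr(\xi_v\geq\alpha_v)\Pr(\eta_v\geq1-\beta_v).
\]
Insert this in \eqref{volume}, and exchange the integral and the expectation. For even
$p$, put
\[
 \xi^*_p=\min\bigl(\{1\}\cup\{\xi_v:p\lessdot v\}\bigr),\qquad
 \eta^*_p=\min\bigl(\{1\}\cup\{\eta_v:v\lessdot p\}\bigr).
\]
A point $x\in[0,1]^{P_{\rm ev}}$ satisfies $\xi_v\geq\alpha_v$ and $\eta_v\geq1-\beta_v$
for all odd $v$ exactly when $1-\eta_p^*\leq x_p\leq\xi_p^*$ for all even $p$. Therefore
\[
 \Pi(P)\leq\prod_{v\text{ odd}}\bigl(w(v)e^{-1+1/w(v)}\bigr)\cdot
 \E\prod_{p\text{ even}}(\xi_p^*+\eta_p^*-1)_+ .
\]
Apply \eqref{tangent} with $w=w(p)$ to each factor of the last product. Let $\sigma$ be
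the number of odd levels minus the number of even levels. By \eqref{levelsum},
\begin{equation}\label{twice}
 \Pi(P)\leq e^{(\sigma-1)N}\prod_{k=0}^hw_k^{N_k}\cdot
 \E\exp\Bigl(\sum_{k\text{ even}}\Bigl[\sum_{p\in P_k}\frac{\xi_p^*}{w_k}
 +\sum_{p\in P_k}\frac{\eta_p^*}{w_k}\Bigr]\Bigr).
\end{equation}
The first sum over $P_k$ depends only on the variables $\xi_v$ with $v\in P_{k+1}$. The
second depends only on the variables $\eta_v$ with $v\in P_{k-1}$. Hence all the inner
sums are independent.

The second sum for $k=0$ is the constant $N$. If $h$ is even, so is the first sum for
$k=h$. As $\sigma=0$ for odd $h$ and $\sigma=-1$ for even $h$, these constants cancel the
factor $e^{(\sigma-1)N}$ in both cases.

There is one remaining inner sum for each pair of consecutive levels. Consider the first
sum for an even $k<h$, and write $\xi_v=(m_k/N)\tau_v$ for $v\in P_{k+1}$. The $\tau_v$
are exponential of mean one. If $S$ is the edge of $H_k$ belonging to $p$, then
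\eqref{params} gives
\[
 \frac{\xi_p^*}{w_k}=\frac{m_k}{N_k}\min\Bigl\{\frac N{m_k},\ \min_{v\in S}\tau_v\Bigr\},
 \qquad \frac{m_k}{N_k}=\frac{a_k}{b_k}.
\]
This sum therefore contributes the factor $Y(H_k,N/m_k)$ to \eqref{twice}. In the same
way, the second sum for an even $k>0$ contributes $Y(H_{k-1},N/m_{k-1})$. Taking
logarithms completes the proof.
\end{proof}

We can now prove the general estimate.

\begin{proof}[Proof of Theorem~\ref{general}]
\emph{The upper bound.} Fix $k$, omit it from the notation, and put $T=N/m$. By
Lemma~\ref{split}, it is enough to show that
\begin{equation}\label{onepair}
 \log Y(H,T)\leq\frac{\pi^2}{6}\gamma+6t\lambda\log\frac{eN}{\lambda}.
\end{equation}
Note that $\log(eN/\lambda)\geq1$ by \eqref{params}. If $a=1$, then $m=\gamma=\lambda$ and
each vertex forms $b$ singleton edges. In this case
\[
 Y(H,T)=\bigl(\E e^{\min(T,\tau)}\bigr)^m=(1+T)^m\leq(eN/\lambda)^{\lambda},
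\]
which gives \eqref{onepair}.

Suppose that $a\geq2$, and take $\varepsilon=\lambda/(eN)$. Lemma~\ref{moment} and
Proposition~\ref{degree} give
\[
 \log Y(H,T)\leq m\phi_b+\varepsilon N
 \leq\frac{m}{a-1}\Bigl(\frac{\pi^2}{6}+\frac tb\log\frac{eN}{\lambda}\Bigr)+\frac\lambda e .
\]
Since $m=\gamma a$, we have
\[
 \frac m{a-1}=\gamma+\frac\gamma{a-1}\leq\gamma+2\lambda,\qquad
 \frac m{(a-1)b}\leq\frac{2\gamma}b\leq2\lambda.
\]
Now \eqref{onepair} follows from $\pi^2/3+1/e<4$.

\medskip
\emph{The lower bound.} For $0\leq k<h$, let $f_k$ and $A_k$ be the functions given by
Proposition~\ref{tail} for the pair $(a_k,b_k)$. Set $f_k=A_k=0$ for $k=-1$ and $k=h$.
Put $\theta_k=w_0+\dots+w_{k-1}$, so that $\theta_0=0$ and $\theta_{h+1}=1$. For even $k$,
define
\[
 Q_k(s)=s+A_k(s)-A_{k-1}(1-s)\qquad(0\leq s\leq1).
\]
This function is strictly increasing, with $Q_k'(s)=1+f_k(s)+f_{k-1}(1-s)$ almost
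everywhere. At most one of the last two terms is nonzero. Hence
\begin{equation}\label{jac}
 \int_0^1\log Q_k'=\int_0^1\log(1+f_k)+\int_0^1\log(1+f_{k-1}).
\end{equation}
Let $(s_p)_{p\in P_{\rm ev}}$ be independent uniform variables on $[0,1]$, and put
$x_p=\theta_k+w_kQ_k(s_p)$ for $p\in P_k$.

Consider $v\in P_j$ with $j$ odd. Let $M$ be the maximum of $s_p$ over the $b_{j-1}$ lower
covers of $v$. We have $Q_{j-1}(s)\leq s+A_{j-1}(s)$, and
$w_{j-1}/w_j=b_{j-1}/a_{j-1}$ by \eqref{params}. Thus
\[
 \alpha_v\leq\theta_{j-1}+w_{j-1}\bigl(M+A_{j-1}(M)\bigr)=\theta_j+w_j\Delta_v^-,
\]
where $\Delta_v^-$ has the law of the variable $\Delta$ in Proposition~\ref{tail} for
$(a_{j-1},b_{j-1})$. If $j<h$, use instead the maximum of $1-s_p$ over the $b_j$ upper
covers of $v$, together with $Q_{j+1}(s)\geq s-A_j(1-s)$. This gives
\[
 \beta_v\geq\theta_{j+1}-w_j\Delta_v^+,
\]
where $\Delta_v^+$ has the law of $\Delta$ for $(a_j,b_j)$. If $j=h$, the same inequality
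holds with $\Delta_v^+=0$. Consequently
\begin{equation}\label{gap}
 \beta_v-\alpha_v\geq w_j(1-\Delta_v^--\Delta_v^+)\geq w_j/2>0 .
\end{equation}

We check that $x$ lies in the domain of \eqref{volume}. By construction, $x_p\geq0$ on
$P_0$, and $x_p\leq1$ on $P_h$ if $h$ is even. By \eqref{gap}, the even coordinates
increase along every maximal chain, and they are less than $\beta_v=1$ if the chain ends
at an odd element $v$. Every maximal chain runs from $P_0$ to $P_h$, so
$x\in[0,1]^{P_{\rm ev}}$.

Restrict \eqref{volume} to the image of the map $s\mapsto x$, change variables, and apply
Jensen's inequality. After subtracting $\sum_kN_k\log w_k$, we obtain
\begin{equation}\label{meanfield}
 \exc(P)\geq\sum_{k\text{ even}}N_k\int_0^1\log Q_k'
 +\sum_{v\text{ odd}}\E\log(1-\Delta_v^--\Delta_v^+).
\end{equation}
The even level among $P_k,P_{k+1}$ has $\gamma_kb_k$ elements. By \eqref{jac} and the
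first part of Proposition~\ref{tail}, the first sum in \eqref{meanfield} equals
\[
 \sum_{k=0}^{h-1}\gamma_kb_k\int_0^1\log(1+f_k)
 \ \geq\ \sum_{k=0}^{h-1}\Bigl(\frac{\pi^2}{6}\gamma_k-11\lambda_k\Bigr).
\]
For $y\leq\frac12$ we have $\log(1-y)\geq-y-y^2$. Since $\E\Delta_v^\pm\leq0$, it follows
that
\[
 \E\log(1-\Delta_v^--\Delta_v^+)\geq-2\,\E(\Delta_v^-)^2-2\,\E(\Delta_v^+)^2 .
\]
The odd level among $P_k,P_{k+1}$ has $\gamma_ka_k$ elements. Hence the second sum in
\eqref{meanfield} is at least $-\sum_k\gamma_ka_k\cdot8/a_k^2\geq-8\sum_k\lambda_k$.
Adding the two estimates proves the lower bound.
\end{proof}

It remains to specialise to the Boolean lattice.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
For $P=B_n$ we have $h=n$, $N=2^n$, $N_k=\binom nk$, $u_k=n-k$ and $d_k=k+1$. A common
upper cover of two distinct sets is their union, and a common lower cover is their
intersection. We may therefore take $t=1$. Lemma~\ref{binom} below gives
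\[
 \sum_k\gamma_k=\frac{2^{n+1}-2}{n+1},\qquad \sum_k\lambda_k\leq\frac{16\cdot2^n}{n^2}.
\]
The inequality $1+\log y\leq y$ with $y=N/(n^3\lambda_k)$ shows that
$\lambda_k\log(eN/\lambda_k)\leq3\lambda_k\log n+N/n^3$. Thus Theorem~\ref{general} yields
\[
 -O\Bigl(\frac{2^n}{n^2}\Bigr)\leq\exc(B_n)-\frac{\pi^2}{3}\cdot\frac{2^n}{n}
 \leq O\Bigl(\frac{2^n\log n}{n^2}\Bigr).
\]
The first assertion follows, because $\log L(B_n)-\sum_k\log N_k!=\exc(B_n)+O(n^2)$.

For the second, Stirling's formula for $N!$ gives
\[
 \frac{\log L(B_n)}{2^n}=n\log2-1+\sum_{k=0}^nw_k\log w_k+\frac{\exc(B_n)}{2^n}+O(n2^{-n}).
\]
The sum is evaluated in Lemma~\ref{binom}.
\end{proof}

\section{Estimates}\label{est}

To see which weights are needed, suppose that every vertex of $U$ has degree $rb$ and that
$\phi_\ell-\phi_{\ell-1}\approx g(\ell/b)/((a-1)b)$. Deleting a vertex then lowers the
total weight of its neighbours by about $rg(r)$. The left side of \eqref{hered} is close
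to zero when $e^{-rg(r)}=1-r$, that is, when $g$ is the derivative of $\Li_2$. We modify
this function so that it is finite at $r=1$, and then show that unequal degrees can only
help.

\subsection{Pairs of degrees}\label{pairs}

Fix $0<\varepsilon<1$ and put $\kappa=1-\varepsilon$. For $0<r,s\leq1$, define
\[
 g(r)=-\frac{\log(1-\kappa r)}{r}=\sum_{j\geq1}\frac{\kappa^jr^{j-1}}{j},\qquad
 F(r,s)=\frac{1-e^{-rg(s)}}{r}.
\]
The function $g$ is positive and increasing, with $g(1)=\log(1/\varepsilon)$ and
$\int_0^1g=\Li_2(\kappa)$. Also $F(r,r)=\kappa$.

\begin{lemma}\label{pair}
For all $0<r,s\leq1$, we have $F(r,s)+F(s,r)\geq2\kappa$.
\end{lemma}

\begin{proof}
Let $\psi(y)=\log(1-\exp(-e^y))$. Its derivative is $z/(e^z-1)$ at $z=e^y$, which
decreases in $z$. Hence $\psi$ is concave. Assume that $r\leq s$, so that
$g(r)\leq g(s)$. The numbers $\log(rg(s))$ and $\log(sg(r))$ lie between $\log(rg(r))$ and
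$\log(sg(s))$, and the two pairs have the same sum. By concavity,
\[
 \bigl(1-e^{-rg(s)}\bigr)\bigl(1-e^{-sg(r)}\bigr)
 \geq\bigl(1-e^{-rg(r)}\bigr)\bigl(1-e^{-sg(s)}\bigr)=\kappa^2rs .
\]
Thus $F(r,s)F(s,r)\geq\kappa^2$, and the arithmetic--geometric mean inequality gives the
result.
\end{proof}

\subsection{Degree weights}\label{weights}

Extend $g$ by putting $g(r)=g(1)$ for $r>1$. We take
\[
 \phi_\ell=\frac1{(a-1)b}\sum_{j=1}^{\ell}g\Bigl(\frac{j+t-1}{b}\Bigr)\qquad(0\leq\ell\leq b).
\]
The shift by $t-1$ allows for the fact that one deletion can lower a degree by as much as
$t$.

\begin{proof}[Proof of Proposition~\ref{degree}]
Fix $U$, and write $r_v=\deg_U(v)/b$ for $v\in U$. For distinct $v,v'\in U$, let
$\mu(v,v')$ be the number of edges inside $U$ that contain both. Then $\mu$ is symmetric,
$\mu\leq t$, and
\begin{equation}\label{mass}
 \sum_{v'}\mu(v,v')=(a-1)b\,r_v .
\end{equation}
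All sums over $v'$ are restricted to $\mu(v,v')>0$, which implies $r_v,r_{v'}>0$.

If $r_v=0$, then $\Phi(U-v)=\Phi(U)$, and the term of $v$ in \eqref{hered} is zero.
Suppose that $r_v>0$. Deleting $v$ lowers the degree of $v'$ from $\ell'=br_{v'}$ to
$\ell'-\mu(v,v')$. Each index $j$ with $\ell'-\mu(v,v')<j\leq\ell'$ satisfies
$j+t-1\geq\ell'$. As $g$ is nondecreasing, the weight of $v'$ falls by at least
$\mu(v,v')g(r_{v'})/((a-1)b)$. The weight of $v$ itself is nonnegative, so
\[
 \Phi(U)-\Phi(U-v)\geq\sum_{v'}\frac{\mu(v,v')}{(a-1)b\,r_v}\;r_v\,g(r_{v'}).
\]
By \eqref{mass}, the right side is an average of the numbers $r_vg(r_{v'})$. Convexity of
the exponential gives
\[
\begin{aligned}
 e^{\Phi(U-v)-\Phi(U)}-1+r_v
 &\leq\sum_{v'}\frac{\mu(v,v')}{(a-1)b\,r_v}\bigl(e^{-r_vg(r_{v'})}-1+r_v\bigr)\\
 &=\sum_{v'}\frac{\mu(v,v')}{(a-1)b}\bigl(1-F(r_v,r_{v'})\bigr).
\end{aligned}
\]
Sum over $v$, and combine the terms of $(v,v')$ and $(v',v)$. Lemma~\ref{pair} and
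\eqref{mass} bound the left side of \eqref{hered} by
\[
 (1-\kappa)\sum_v\sum_{v'}\frac{\mu(v,v')}{(a-1)b}=\varepsilon\sum_{v\in U}r_v\leq\varepsilon|U| .
\]
This proves the first part.

For the second part, $(a-1)b\,\phi_b$ is the sum of $g(i/b)$ over $t\leq i\leq b+t-1$.
For $i<b$ we have $g(i/b)\leq b\int_{i/b}^{(i+1)/b}g$, so these terms total at most
$b\Li_2(\kappa)\leq b\pi^2/6$. There are at most $t$ other terms, and each equals
$\log(1/\varepsilon)$.
\end{proof}

\subsection{Tails}\label{tails}

In the lower bound, increasing $f(s)$ gains $\log(1+f(s))$ in the volume available to an
even element. It costs $f(s)\Pr(M>s)=f(s)(1-s^b)$ in the space left for the odd elements.
The best choice is $1+f(s)=1/(1-s^b)$, which we truncate.

\begin{proof}[Proof of Proposition~\ref{tail}]
In this proof put $\kappa=1-e^{-a/4}$. Let
\[
 f(s)=\frac{\kappa s^b}{1-\kappa s^b}\quad\text{for }\tfrac12<s\leq1,
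\]
and let $f(s)=0$ otherwise. Since $bj+1\leq(b+1)j$ for $j\geq1$,
\[
 \int_0^1-\log(1-\kappa s^b)\dd s=\sum_{j\geq1}\frac{\kappa^j}{j(bj+1)}\geq\frac{\Li_2(\kappa)}{b+1}.
\]
On $[0,\frac12]$ the integrand is at most $2s^b$, so this interval contributes at most
$2^{-b}/(b+1)$. Therefore
\[
 b\int_0^1\log(1+f)\geq\frac b{b+1}\Li_2(\kappa)-2^{-b}\geq\Li_2(\kappa)-\frac3b .
\]
We have $1-\kappa^j\leq\min(1,je^{-a/4})\leq\sqrt j\,e^{-a/8}$. Using $\zeta(3/2)<e$ and
$e^{-y}\leq1/(ey)$ for $y>0$, we obtain
\[
 \frac{\pi^2}{6}-\Li_2(\kappa)=\sum_{j\geq1}\frac{1-\kappa^j}{j^2}\leq\zeta(3/2)\,e^{-a/8}\leq\frac8a .
\]
This proves the first part.

For the second part, $f(s)(1-s^b)\leq s^b$ gives
\[
 \E A(M)=\int_0^1f(s)(1-s^b)\dd s\leq\frac1{b+1}=\E(1-M),
\]
so $\E\Delta\leq0$. Integrating the geometric series for $f$ gives
\[
 bA(s)\leq b\sum_{j\geq1}\frac{\kappa^js^{bj+1}}{bj+1}\leq-\log(1-\kappa s^b)\leq\frac a4 .
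\]
Hence $\Delta\leq\frac baA(M)\leq\frac14$. Finally, $W=M^b$ is uniform on $[0,1]$, and
\[
 a\Delta\leq bA(M)\leq-\log(1-W),\qquad -a\Delta\leq b(1-M)\leq-\log W .
\]
It follows that $a^2\,\E\Delta^2\leq\E\log^2W+\E\log^2(1-W)=4$.
\end{proof}

\subsection{Binomial sums}\label{sums}

We finish with the three sums used for the Boolean lattice. The last is the familiar
expansion of the entropy of the binomial distribution. We include its derivation because
we need the coefficient of $1/n$.

\begin{lemma}\label{binom}
For $P=B_n$,
\[
 \sum_{k=0}^{n-1}\gamma_k=\frac{2^{n+1}-2}{n+1},\qquad
 \sum_{k=0}^{n-1}\lambda_k\leq\frac{16\cdot2^n}{n^2},\qquad
 \sum_{k=0}^nw_k\log w_k=-\frac12\log\frac{\pi n}{2}-\frac12+O(n^{-2}).
\]
\end{lemma}

\begin{proof}
With $j=k+1$, we have $\gamma_k=\binom{n+1}{j}/(n+1)$. Summing over $1\leq j\leq n$ gives
the first identity. Next, $\lambda_k\leq\gamma_k(\frac1j+\frac1{n+1-j})$. By symmetry and
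$1/j\leq2/(j+1)$,
\[
 \sum_k\lambda_k\leq\frac4{n+1}\sum_{j=1}^n\frac1{j+1}\binom{n+1}{j}
 \leq\frac{4\cdot2^{n+2}}{(n+1)(n+2)}\leq\frac{16\cdot2^n}{n^2}.
\]

For the last sum, put $z=(2k-n)/\sqrt n$. Uniformly for $|k-n/2|\leq n/4$, Stirling's
formula gives
\[
 \log w_k=-\frac12\log\frac{\pi n}{2}-\frac{z^2}{2}+\frac{6z^2-z^4-3}{12n}
 +O\Bigl(\frac{1+z^6}{n^2}\Bigr).
\]
The other values of $k$ have exponentially small total weight, and all the terms in this
formula are bounded by a polynomial in $n$. When $k$ has law $(w_k)$, we have $\E z^2=1$,
$\E z^4=3-2/n$ and $\E z^6=O(1)$. The term of order $1/n$ therefore has mean $O(n^{-2})$,
and the result follows.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BT}
G.~R. Brightwell and P.~Tetali.
\newblock The number of linear extensions of the Boolean lattice.
\newblock {\em Order}, 20:333--345, 2003.

\bibitem{CFGY}
A.~Chang, L.~Fang, G.~Gao, and C.~Yang.
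\newblock Independent sets in regular uniform hypergraphs.
\newblock arXiv:2611.15486, 2026.

\bibitem{HP}
D.~Hadas and R.~Peled.
\newblock On the critical fugacity of the hard-core model on regular bipartite graphs.
\newblock arXiv:2603.27144, 2026.

\bibitem{Kahn01}
J.~Kahn.
\newblock An entropy approach to the hard-core model on bipartite graphs.
\newblock {\em Combin. Probab. Comput.}, 10:219--237, 2001.

\bibitem{Kahn02}
J.~Kahn.
\newblock Entropy, independent sets and antichains: a new approach to Dedekind's problem.
\newblock {\em Proc. Amer. Math. Soc.}, 130:371--378, 2002.

\bibitem{ShaK}
J.~Sha and D.~J. Kleitman.
\newblock The number of linear extensions of subset ordering.
\newblock {\em Discrete Math.}, 63:271--278, 1987.

\bibitem{Shearer}
J.~B. Shearer.
\newblock A note on the independence number of triangle-free graphs, II.
\newblock {\em J. Combin. Theory Ser. B}, 53:300--307, 1991.

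\bibitem{Stanley}
R.~P. Stanley.
\newblock Two poset polytopes.
\newblock {\em Discrete Comput. Geom.}, 1:9--23, 1986.

\end{thebibliography}

\end{document}
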